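\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{\vspace{.1in}}
\newcommand{\noin}{\noindent}
\newcommand{\QED}{QED. \vs}

\begin{document}

\begin{center} {\bf Inequivalent Lines In Flexible Varieties} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vs

\noin {\bf 1. Introduction.} \vs

Craighero [6] and Jelonek [11] proved that for $n\geq 4$ any two closed embeddings of $\C$ into $\C^n$ differ by a polynomial automorphism. By Kaliman [12] and Srinivas [18] the same holds for embeddings of any affine variety $Z$ of dimension $d$, provided that $n>\max(2d+1,\dim TZ)$, where $TZ$ is the Zariski tangent bundle. The proofs rest on general position and shears. Both tools are available on every smooth flexible affine variety, and all embeddings of a given finite set into such a variety are indeed equivalent [1]. Feller and van Santen [10] showed that the line embeds uniquely into every connected linear algebraic group of dimension at least 4 without nontrivial characters. Kaliman [13] proved a similar theorem for a class of toric varieties. In [10, Question 1.2] Feller and van Santen asked whether the line has at most one embedding, up to automorphisms, into {\em every} smooth flexible affine variety of dimension at least 4.

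In dimension 2 there is a counterexample, due to Decaup and Dubouloz [10, Example 2.1]. Recently Fedorov [9] used higher Chow groups to find uncountably many inequivalent embeddings into $\C^{2d+1}$ of every smooth affine $d$-fold $Z$ with $CH_0(Z)\otimes \mathbb{Q}\neq 0$. His theorem concerns neither lines nor the range $n\geq 2d+2$. We show that the answer to the question is negative in every dimension, and that the line can be replaced by any variety of positive dimension.

\vs
{\sl Let $d\geq 1$ and $n\geq 2d+1$. There is a smooth flexible hypersurface $X\subset\C^{n+1}$ such that every affine variety $Z$ with $\dim Z=d$ and $\dim TZ\leq n$ has uncountably many closed embeddings into $X$ with pairwise inequivalent images. If $n\geq 2d+2$, the equivalence classes do not depend on finitely many parameters. For $Z=\C$ one can take}
$$X=\{uv=z_1^n+\dots+z_{n-1}^n-1\}.$$

This is Theorem 6.1. We add two results on lines. The first shows that the failure has a general Hodge-theoretic cause: {\sl a smooth flexible affine variety $X$ of dimension $n\geq3$ contains uncountably many inequivalent lines whenever the restriction map $H^{n-1,1}(\bar X)\to H^n(X)$ from a smooth projective completion is nonzero} (Theorem 6.3). The second shows that the question cannot be repaired by fixing the class of the line in the Chow group: {\sl in every dimension $n\geq3$ there is a smooth flexible hypersurface with uncountably many inequivalent lines, all rationally equivalent to zero} (Theorem 6.4).

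Here is the outline of the proofs. A single embedding carries no topological information, since for $n>2d$ the induced map $Z^+\to X^+$ of one-point compactifications is null-homotopic. A family of embeddings does carry such information. The argument has three steps. \vs

\noin (1) If the members of an algebraic family fall into countably many classes, then after an \'etale base change the whole family is null-homotopic. \vs

\noin (2) On the hypersurface $u_1v_1+\dots+u_dv_d=f(z)$, the homotopy class of a suitable family is determined by the points at which its members meet $\{u=0\}$. This lets us compute two of its invariants. They are represented by logarithmic forms, so they survive every \'etale base change. \vs

\noin (3) These intersection points can be prescribed freely, and a general polynomial perturbation turns the maps into embeddings without moving the points. Taking $u$ of high degree gives arbitrarily many points, and hence arbitrarily many parameters. \vs

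The use of holomorphic forms on parameter spaces goes back to Mumford [16], and the spreading argument in (1) is in the spirit of Bloch and Srinivas [4]. The homotopy in (2) is a form of Segal's scanning map [17]. Our second invariant is Steenrod's functional cup product [19], written as in Whitehead's formula for the Hopf invariant [20]. The perturbations in (3) follow the general position technique of [1] and [13].

Section 2 fixes the notation. Steps (1), (2) and (3) occupy sections 3, 4 and 5, and the theorems are proved in section 6. \vs

\noin {\bf 2. Terminology and Notation.} \vs

Varieties are reduced, irreducible and defined over $\C$. Cohomology has complex coefficients. To {\em shrink} a variety is to replace it by a nonempty Zariski open subset. Throughout, $X$ is a smooth affine variety of dimension $n$, and $Z$ is an affine variety of dimension $d\geq1$ with $n>2d$. \vs

{\bf Definition 2.1} The variety $X$ is {\em flexible} if each of its tangent spaces is spanned by the vector fields of algebraic actions of the additive group $\mathbb{G}_a$. In this case ${\rm Aut}\,X$ is $k$-transitive on $X$ for every $k$ [1, Theorem 0.1]. Two closed subvarieties of $X$ are {\em equivalent} if an automorphism of $X$ maps one onto the other. A {\em line} is a closed subvariety isomorphic to $\C$. \vs

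{\bf Definition 2.2} A collection of closed subvarieties of $X$ {\em depends on at most $s$ parameters} if there are countably many varieties $B_l$ with $\dim B_l\leq s$, and closed algebraic subsets ${\cal Y}_l\subset B_l\times X$, such that every member of the collection is equivalent to a fiber of some ${\cal Y}_l\to B_l$. For $s=0$ this means that there are at most countably many equivalence classes. \vs

{\bf Definition 2.3} Let $S$ be a smooth variety. A {\em finite family} is a morphism $c:S\times Z\to X$, $(\tau,q)\mapsto c_\tau(q)$, such that $(\tau,q)\mapsto(\tau,c_\tau(q))$ is finite.

Write $Y^+=Y\cup\{\infty\}$ for the one-point compactification of $Y$. A {\em based family} over a manifold $M$ is a continuous map $\varphi:M\times Z^+\to X^+$ with $\varphi(M\times\infty)=\infty$. A {\em homotopy} is a based family over $M\times[0,1]$. A based family is {\em trivial} if it is homotopic to the constant map $\infty$. Finite morphisms are proper, so every finite family extends to a based family, which we denote by the same letter. \vs

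{\bf Remark 2.4} A regular differential form on a smooth variety is {\em logarithmic} if it has logarithmic poles on a completion with normal crossing boundary. Examples are the forms that are regular on a smooth completion, and the forms $\dd\log g$ where $g$ is an invertible function. Sums, products and pullbacks of logarithmic forms are logarithmic. By Deligne [7, 3.2.13 and 3.2.14], logarithmic forms are closed, and {\sl a nonzero logarithmic form has a nonzero cohomology class}. \vs

{\bf Notation 2.5} Let $m\geq2$, and let $f\in\C[z_1,\dots,z_m]$ be an irreducible polynomial whose zero locus $V$ is smooth. Put $r=\dim V=m-1$. Let $\bar V$ be a smooth projective completion of $V$, and put $p_g(V)=\dim H^0(\bar V,\Omega^r)$. For $f=z_1^\delta+\dots+z_m^\delta-1$ one has $p_g(V)=\binom{\delta-1}{m}$. Set
$$X_{d,f}=\{(u,v,z)\in\C^d\times\C^d\times\C^m \mid u\cdot v=f(z)\},\qquad u\cdot v=\sum u_iv_i .$$
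This is a smooth variety of dimension $n=2d+r$. Every hypersurface $u_1v_1=F$, where $F$ is a nonconstant polynomial in the remaining variables, is flexible ([15], see also [3, Theorem 0.2]). In particular $X_{d,f}$ is flexible. \vs

\noin {\bf 3. Topological obstructions to equivalence.} \vs

{\bf Lemma 3.1} {\sl Let $Y\subset X$ be a closed subvariety of dimension $d$. Then the inclusion $Y^+\to X^+$ is null-homotopic relative to $\infty$.} \vs

{\em Proof.} Embed $X$ in some $\C^N$. The squared distance from a general point is a proper Morse function on $X$ whose indices are at most $n$ [2]. Its critical set is discrete and semialgebraic, hence finite. If $W$ is a large sublevel set, then $X^+$ is homotopy equivalent to $W/\partial W$. The dual handle decomposition of $W$ has only handles of index at least $n$, so $X^+$ is $(n-1)$-connected. But $Y^+$ is a finite polyhedron of dimension $2d<n$. \QED

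{\bf Proposition 3.2} {\sl Let $c:S\times Z\to X$ be a finite family whose images $c_\tau(Z)$ depend on at most $s$ parameters. Then there are a variety $S'$, an \'etale morphism $S'\to S$, and a smooth morphism $\sigma:S'\to B$ with $\dim B\leq s$, such that the pullback of $c$ to every fiber of $\sigma$ is trivial. In particular, if $s=0$ then the pullback of $c$ to $S'$ is trivial.} \vs

{\em Proof.} Let $X\subset\C^N$. Let $A_j$ be the algebraic set of pairs $(g,g')$ of polynomial self-maps of $\C^N$ of degree at most $j$ that restrict to mutually inverse automorphisms of $X$. With ${\cal Y}_l$ as in Definition 2.2, the set
$$W_{jl}=\{(\tau,g,g',b)\in S\times A_j\times B_l \mid g(({\cal Y}_l)_b)=c_\tau(Z)\}$$
is constructible by Chevalley's theorem. The projections of these countably many sets cover $S$. Since $\C$ is uncountable, one of the projections is dense. Choose a locally closed subvariety $S'\subset W_{jl}$ that is dominant and generically finite over $S$. After shrinking $S'$, it is \'etale over $S$ and smooth over a locally closed subvariety $B\subset B_l$.

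Let $F$ be the fiber of $S'$ over $b\in B$, and put $Y=({\cal Y}_l)_b$. For $\tau\in F$ we have $c_\tau=g_\tau\circ y_\tau$, where $y_\tau=g_\tau^{-1}\circ c_\tau$ is a finite family of maps $Z\to Y$. The map $(\tau,x)\mapsto(\tau,g_\tau(x))$ is an automorphism of $F\times X$, so $g$ extends to a continuous map $F\times X^+\to X^+$ that preserves $\infty$. Let $H_\lambda:Y^+\to X^+$ be the null-homotopy of Lemma 3.1. Then $g_\tau\circ H_\lambda\circ y_\tau$ is a null-homotopy of $c$ over $F$. \QED

We detect nontrivial families by two invariants. \vs

{\bf Definition 3.3} Let $\varphi$ be a based family over $M$, and let $\alpha\in H^n_c(X)=H^n(X^+,\infty)$. Denote by
$$e_\varphi(\alpha)\in H^{n-2d}(M)$$
the integral of $\varphi^*\alpha\in H^n(M\times Z^+,M\times\infty)$ over $Z$, that is, its slant product with the fundamental class of $Z$. This class commutes with pullback in $M$ and is a homotopy invariant. It vanishes for trivial families. \vs

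Now let $Z=\C$. Call $\varphi$ {\em smooth} if it is smooth on the open set $\varphi^{-1}(X)$. Let $\Omega^*_v$ be the complex of smooth forms on $M\times\C$ whose support is proper over $M$. Integration along $\C$ identifies its cohomology with $H^{*-2}(M)$ [5, \S6]. For smooth $\varphi$, the pullback of a compactly supported form on $X$, extended by zero, belongs to $\Omega^*_v$. \vs

{\bf Definition 3.4} Let $Z=\C$, and let $\alpha,\beta\in H^n_c(X)$ satisfy $\alpha\cup\beta=0$. Fix compactly supported forms $a,b,\chi$ on $X$ such that $a$ and $b$ represent $\alpha$ and $\beta$, and $a\wedge b=\dd\chi$. Let $\varphi$ be a smooth based family with $e_\varphi(\alpha)=e_\varphi(\beta)=0$. Choose $\eta\in\Omega_v^{n-1}$ with $\dd\eta=\varphi^*a$. The form $\eta\wedge\varphi^*b-\varphi^*\chi$ is closed. Denote its class by
$$h_\varphi(\alpha,\beta)\in H^{2n-3}(M).$$

This class does not depend on $\eta$, because $\varphi^*b$ is exact in $\Omega^*_v$. It commutes with pullback in $M$, so it is invariant under smooth homotopies. A continuous homotopy $\Phi$ between smooth families can be made smooth: make it stationary near the ends, and approximate it on $\Phi^{-1}(X)$ by a smooth map to $X$ within distance 1 in $\C^N\supset X$. Thus $h_\varphi$ is a homotopy invariant, and it vanishes for trivial families. \vs

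\noin {\bf 4. Computation of the invariants for hypersurfaces.} \vs

In this section $X=X_{d,f}$, and $E=\{v=0\}=\C^d\times V$. Let $\theta\in H^{2d}_c(\C^d)$ be the class with integral 1. \vs

{\bf Lemma 4.1} {\sl For every $\omega\in H^0(\bar V,\Omega^r)$ there are a class $\omega_c\in H^r_c(V)$ that maps to $[\omega]\in H^r(V)$, and a class $\alpha_\omega\in H^n_c(X)$ with $\alpha_\omega|_E=\theta\times\omega_c$. They can be chosen so that for $d=1$ one has $\alpha_\omega\cup\alpha_{\omega'}=0$ for all $\omega,\omega'$.} \vs

{\em Proof.} We use the fact that morphisms of mixed Hodge structures are strict for the Hodge filtration $F^\bullet$ [7, 8]. Since $\dim(\bar V\setminus V)<r$, we have $F^rH^r(\bar V\setminus V)=0$. Hence $[\omega]\in F^rH^r(\bar V)$ lifts to a class $\omega_c\in F^rH_c^r(V)$.

The map $v:X\setminus E\to\C^d\setminus 0$ is a locally trivial bundle whose fibers are affine spaces. So $X\setminus E$ is homotopy equivalent to the sphere $S^{2d-1}$, and
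$$H^{n+1}_c(X\setminus E)\cong H_{n-1}(S^{2d-1})=0 .$$
Therefore $H^n_c(X)\to H^n_c(E)$ is surjective, and $\theta\times\omega_c$ lifts to a class $\alpha_\omega\in F^{r+d}H^n_c(X)$.

If $d=1$ then $r+d=n-1$. The image of $\alpha_\omega\cup\alpha_{\omega'}$ under the isomorphism $H^{2n}_c(X)\to H^{2n}(\bar X)$, where $\bar X$ is a smooth projective completion, lies in $F^{2n-2}H^{2n}(\bar X)$. This space is zero, since $2n-2>n$. \QED

{\bf Definition 4.2} A family $c_\tau=(u_\tau,v_\tau,z_\tau):Z\to X$, $\tau\in S$, is {\em adapted} if the following hold. \vs

\noin (1) The morphism $S\times Z\to S\times\C^d$, $(\tau,q)\mapsto(\tau,u_\tau(q))$, is finite. \vs

\noin (2) The preimage of $S\times0$ is the disjoint union of the graphs of morphisms $q_1,\dots,q_k:S\to Z_{\rm reg}$, and $u_\tau$ is \'etale at each $q_i(\tau)$. \vs

\noin An adapted family is finite. It defines morphisms $P_i:S\to V$ by $P_i(\tau)=z_\tau(q_i(\tau))$. When $Z=\C$ we write $t$ for the coordinate on $Z$, and $t_i$ for $q_i$. \vs

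{\bf Proposition 4.3} {\sl Let $c$ be an adapted family, and let $\omega,\omega'\in H^0(\bar V,\Omega^r)$.

{\rm (i)} The class $e_c(\alpha_\omega)$ is represented by $\sum_i P_i^*\omega$.

{\rm (ii)} If $Z=\C$ and $e_c(\alpha_\omega)=e_c(\alpha_{\omega'})=0$, then $h_c(\alpha_\omega,\alpha_{\omega'})$ is represented by}
$$\frac{1}{2\pi\sqrt{-1}}\sum_{i\neq j}\dd\log(t_i-t_j)\wedge P_i^*\omega\wedge P_j^*\omega' .$$

{\em Proof.} Homology classes have compact carriers, so it suffices to prove both formulas over an arbitrary connected, relatively compact open subset $M\subset S$. For small $\varepsilon>0$, the subset $\{|u_\tau|<2\varepsilon\}$ of $M\times Z$ is a disjoint union of neighborhoods $U_i$ of the graphs of the $q_i$, and $(\tau,u)$ maps each $U_i$ biholomorphically onto $M\times\{|u|<2\varepsilon\}$. In these coordinates write
$$c|_{U_i}=(u,\,v^i(\tau,u),\,z^i(\tau,u)).$$

We deform $c$ in two steps. For $\lambda\in[0,1]$ put $\mu_\lambda=1-\lambda\min(1,|u|^2/\varepsilon^2)$. The first homotopy equals
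$$(u/\mu_\lambda,\ \mu_\lambda v,\ z)$$
where $\mu_\lambda>0$, and equals $\infty$ elsewhere. It is continuous, because $|u/\mu_\lambda|$ tends to infinity near $M\times\infty$ and near the zeros of $\mu_\lambda$. For $\lambda=1$ it equals $\infty$ outside the set $\{|u|<\varepsilon\}$. The second homotopy is given on $U_i\cap\{|u|<\varepsilon\}$ by
$$(u/\mu_1,\ \lambda\mu_1v^i(\tau,\lambda u),\ z^i(\tau,\lambda u)),$$
with $\lambda$ decreasing from 1 to 0, and by $\infty$ elsewhere. It takes values in $X^+$, since $(\lambda u)\cdot v^i(\tau,\lambda u)=f(z^i(\tau,\lambda u))$, and it is continuous for the same reason as the first.

We arrive at a family $\varphi$ with values in $E^+$. On $U_i\cap\{|u|<\varepsilon\}$ it is given by
$$\varphi=(\kappa(u),\,0,\,P_i(\tau)),\qquad \kappa(u)=\frac{u}{1-|u|^2/\varepsilon^2},$$
and elsewhere it equals $\infty$. The map $\kappa$ is an orientation-preserving diffeomorphism of the ball $\{|u|<\varepsilon\}$ onto $\C^d$. Since $\alpha_\omega|_E=\theta\times\omega_c$, the $i$-th ball contributes $P_i^*[\omega]$ to $e_\varphi(\alpha_\omega)$. This proves (i).

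For (ii), note that $E$ has real dimension $2n-2$, so all $(2n-1)$-forms on $E$ vanish. Hence $h_\varphi$ is the class of $\eta\wedge\varphi^*b$. For the same reason this class does not change if we add to $a|_E$ or to $b|_E$ the differential of a compactly supported form $\zeta$ on $E$. Indeed, in the first case $\eta$ changes by $\varphi^*\zeta$, and $\zeta\wedge b=0$. In the second case $\eta\wedge\varphi^*\dd\zeta=\pm\dd(\eta\wedge\varphi^*\zeta)$, because $a\wedge\zeta=0$.

So we may take $a|_E=\vartheta\wedge A$ and $b|_E=\vartheta'\wedge A'$. Here $A$ and $A'$ are compactly supported forms on $V$ that represent $\omega_c$ and $\omega'_c$. The 2-forms $\vartheta$ and $\vartheta'$ on $\C$ have integral 1, and are supported in small disjoint discs around 0 and 1 respectively. Then
$$\varphi^*a=\sum_i\vartheta_i\wedge A_i,\qquad \varphi^*b=\sum_j\vartheta'_j\wedge A'_j,$$
where $A_i=P_i^*A$ and $A'_j=P_j^*A'$. The form $\vartheta_i$ is a Thom form of the section $t_i$, supported in a closed tube $N_i\subset U_i$. The form $\vartheta'_j$ is a Thom form of the section $t'_j$ of $U_j$ given by $\kappa(u)=1$, and its support is disjoint from all the $N_i$.

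The coordinate $t$ is bounded on $\bigcup U_i$. Choose a closed disc $D\subset\C$ with center $t_0$, all of whose points have real part greater than this bound. Let $\vartheta_0$ be a 2-form in $t$ with integral 1 and support in $D$. The form $\vartheta_i-\vartheta_0$ has fiber integral zero, so it equals $\dd\nu_i$ with $\nu_i\in\Omega^1_v$. By (i) and the hypothesis, $\sum A_i=\dd\Gamma$ for some form $\Gamma$ on $M$. Thus we can take
$$\eta=\sum_i\nu_i\wedge A_i+\vartheta_0\wedge\Gamma .$$
We have $\vartheta_0\wedge\varphi^*b=0$, and $\nu_i$ is closed near the support of $\vartheta'_j$. Integration along $\C$ therefore gives
$$h_\varphi=\sum_{i,j}\,[(t'_j)^*\nu_i]\cup P_i^*[\omega]\cup P_j^*[\omega'] .$$
The terms with $i=j$ vanish, because $H^{2r}(V)=0$.

Let $i\neq j$. The complement of $N_i\cup(M\times D)$ in $M\times\PP^1$ is a bundle of annuli over $M$, with the section $M\times\infty$. On this complement the closed forms
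$$\nu_i\qquad\mbox{and}\qquad\frac1{2\pi\sqrt{-1}}\,\dd\log\frac{t-t_i}{t-t_0}$$
have the same period on a fiber, and both vanish on the section. So they are cohomologous there. The sections $t'_j$ and $t_j$ are homotopic within $U_j$. The form $\dd\log(t_j-t_0)$ is exact, since $t_j-t_0$ has negative real part. Hence $[(t'_j)^*\nu_i]$ is the class of $\dd\log(t_j-t_i)/(2\pi\sqrt{-1})$, which proves (ii). \QED

\noin {\bf 5. Technical Facts.} \vs

Fix a closed embedding $Z\subset\C^N$, and let $W_K$ be the space of affine linear maps $w:\C^N\to\C^K$. For points $q\neq q'$ of $Z$ and a nonzero vector $\xi\in T_qZ$, the linear maps
$$w\mapsto(w(q),w(q'))\qquad\mbox{and}\qquad w\mapsto(w(q),\dd w(\xi))\eqno(5.1)$$
are surjective onto $\C^K\times\C^K$. Recall also that a finite injective morphism which is injective on Zariski tangent spaces is a closed embedding. \vs

{\bf Lemma 5.1} {\sl Let $c^0$ be an adapted family of maps $Z\to X=X_{d,f}$. Suppose that for every $\tau\in S$ the points $P_i(\tau)$ are distinct, and the set of nonzero vectors $\xi\in TZ$ with $\dd u_\tau(\xi)=0$ has dimension at most $n-d$. Then, after shrinking $S$, there is an adapted family $c$ of closed embeddings with the same $u_\tau$, $q_i$ and $P_i$.} \vs

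{\em Proof.} For $a_1,\dots,a_d\in\C^m$ write
$$f\Big(z+\sum u_ia_i\Big)-f(z)=u\cdot g(u,z,a),$$
where $g$ is a polynomial map to $\C^d$. Let $\C^K$ be the space of pairs $y=(a,b)$, where $b$ is a skew-symmetric $d\times d$ matrix. Define $\Phi:X\times\C^K\to X$ by
$$\Phi\big((u,v,z),y\big)=\Big(u,\ v+g(u,z,a)+bu,\ z+\sum u_ia_i\Big).$$
This map preserves $u$, and it preserves $z$ where $u=0$. If $u\neq0$, the vectors $bu$ fill the hyperplane $\{v'\mid u\cdot v'=0\}$. So in this case $\Phi(x,\cdot)$ is a submersion onto the fiber of $u:X\to\C^d$ through $x$, which is smooth of dimension $n-d$.

For $w\in W_K$ put $c_{\tau,w}(q)=\Phi(c^0_\tau(q),w(q))$, and fix $\tau$. Two distinct points $q,q'$ can have the same image only if $u_\tau(q)=u_\tau(q')\neq0$, because the $P_i$ are distinct. Such pairs form a set of dimension at most $d$. By (5.1), each of them is identified only for $w$ in a subset of codimension $n-d>d$.

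A nonzero vector $\xi\in T_qZ$ can be annihilated only if $\dd u_\tau(\xi)=0$, and then $u_\tau(q)\neq0$. Up to scalars such vectors form a set of dimension less than $n-d$. By (5.1), each of them is annihilated only for $w$ in a subset of codimension at least $n-d$.

Hence $c_{\tau,w}$ is a closed embedding for general $w$. The set of such pairs $(\tau,w)$ is constructible and dense in $S\times W_K$. It remains to fix a general $w$ and to shrink $S$. \QED

{\bf Lemma 5.2} {\sl Suppose that $\dim TZ\leq n$. Then there are finite morphisms $u:Z\to\C^d$ of arbitrarily large degree, \'etale over $0$, such that the set of nonzero vectors $\xi\in TZ$ with $\dd u(\xi)=0$ has dimension at most $n-d$.} \vs

{\em Proof.} Re-embed $Z\subset\C^N$ by all monomials of degree at most $e$. Its projective closure then has degree at least $e^d$, and a general linear projection $u$ to $\C^d$ is finite of this degree. Annihilating a given nonzero tangent vector imposes $d$ linear conditions on $u$. So for general $u$ the set in question has dimension at most $\dim TZ-d$. After a general translation of $\C^d$, the map $u$ is \'etale over $0$. \QED

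{\bf Lemma 5.3} {\sl Let $r\geq2$, and let $\Omega$ be the sum of nonzero $r$-forms on the $k$ summands of $(\C^r)^{\oplus k}$. If $\Omega$ vanishes on a linear subspace $L$ of codimension $s$, then $k\leq2s$.} \vs

{\em Proof.} If $L$ does not project onto the $i$-th summand, then it is annihilated by a nonzero linear form on that summand. Forms on different summands are linearly independent, so $L$ projects onto at least $k-s$ summands. General vectors $x_1,\dots,x_{r-2}\in L$ have linearly independent projections to each of these summands. Contracting $\Omega$ with them gives a 2-form of rank at least $2(k-s)$ that vanishes on $L$. Hence $s\geq k-s$. \QED

The last two lemmas of this section concern an arbitrary flexible variety $X$ of dimension $n\geq3$. \vs

{\bf Lemma 5.4} {\sl Let $X$ be flexible, and let $c^0:S\times\C\to X$ be a finite family. After shrinking $S$, the family $c^0$ is homotopic to a finite family of closed embeddings.} \vs

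{\em Proof.} Fix $\tau_0\in S$, and let $C$ be the image of $c^0_{\tau_0}$. Call a $\mathbb{G}_a$-action {\em admissible} if it has an invariant regular function that is nonconstant on $C$.

We claim that the vector fields of admissible actions span $T_xX$ for every $x$. Take $n$ actions whose vector fields span $T_xX$, and for each of them a nonconstant invariant function. Choose points $y_1,y_2\neq x$ that are separated by each of these functions. By 3-transitivity, some automorphism fixes $x$ and maps $y_1$ and $y_2$ into $C$. It conjugates our actions to admissible ones, which proves the claim.

Thus there is a finite list of admissible actions whose vector fields span every tangent space. Let $\psi_1,\dots,\psi_K$ be this list written twice, and let $p_j$ be a $\psi_j$-invariant function that is nonconstant on $C$. Put
$$\Phi(x,y)=\psi_K(y_K)\circ\dots\circ\psi_1(y_1)(x),\qquad y\in\C^K .$$
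Write $y=(y',y'')$ and $\Phi(x,y)=\Psi(\Psi(x,y'),y'')$, according to the two halves of the list. For every $x$ the map $\Psi(x,\cdot)$ is a submersion at $0$, hence at a general point. The map $\Phi(x,\cdot)$ can be critical at $y$ only if $\Psi(x,\cdot)$ is critical at $y'$ and $\Psi(\Psi(x,y'),\cdot)$ is critical at $y''$. So its critical set has codimension at least 2.

For an affine linear map $w:\C\to\C^K$ put $c_{\tau,w}(t)=\Phi(c^0_\tau(t),w(t))$, and fix $\tau$. For general $w$, the point $w(t)$ is not critical for $\Phi(c^0_\tau(t),\cdot)$ for any $t$. Among such $w$, by (5.1), the equality $c_{\tau,w}(t)=c_{\tau,w}(t')$ at given $t\neq t'$ has codimension at least $n>2$. The same holds for the vanishing of the derivative at a given $t$. A nonconstant polynomial curve is a finite morphism, so $c_{\tau,w}$ is a closed embedding for general $(\tau,w)$.

Let $c^j_{\tau,w}$ be the curve obtained by applying only the first $j$ factors of $\Phi$. The function $p_j\circ c^{j-1}_{\tau,w}$ is a polynomial in $t$ whose coefficients are regular in $(\tau,w)$. It is nonconstant for $(\tau,w)=(\tau_0,0)$. So we can fix a general $w$ and shrink $S$ in such a way that every $c_{\tau,w}$ is a closed embedding, and each of these polynomials has constant positive degree on $S$. The homotopy
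$$\psi_j(\lambda w_j(t))\big(c^{j-1}_{\tau,w}(t)\big),\qquad\lambda\in[0,1],$$
does not change the value of $p_j$. Hence it is a homotopy of based families, and $c^j$ is a finite family. Together these $K$ homotopies join $c^0$ to $c=c^K$. \QED

{\bf Lemma 5.5} {\sl Let $X$ be flexible, with a smooth projective completion $\bar X$. Suppose that the map $H^{n-1,1}(\bar X)\to H^n(X)$ is nonzero. Then there are a finite family $c:S\times\C\to X$ and a class $\alpha\in H^n_c(X)$ such that $e_c(\alpha)$ is nonzero on every nonempty Zariski open subset of $S$.} \vs

{\em Proof.} We use the following theorem of Deligne [8, Corollary 8.2.8]. If $U$ is a Zariski open subset of a smooth projective variety $\bar U$, then the kernel of $H^*(\bar U)\to H^*(U)$ is spanned by the Gysin images of the cohomology of resolutions of the components of $\bar U\setminus U$.

Take a nontrivial $\mathbb{G}_a$-action on $X$. By the local slice construction, it has a nonzero invariant function $p$ such that $U=\{p\neq0\}$ is isomorphic to $U_0\times\C$, with the action by translations. Here $U_0$ is a smooth affine variety of dimension $n-1$, so $H^n(U)=0$. Since $U$ is affine, $\bar X\setminus U$ is a divisor.

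By complex conjugation, some class in $H^{1,n-1}(\bar X)$ is nonzero on $X$. It vanishes on $U$, so it is a sum of Gysin images of classes of type $(0,n-2)$. The components that lie in $\bar X\setminus X$ contribute zero on $X$. Hence there are a component $Y$ of $\{p=0\}\subset X$, a resolution $\iota:\tilde Y\to\bar X$ of its closure, and a class $\gamma\in H^{0,n-2}(\tilde Y)$, such that $\iota_*\gamma$ is nonzero on $X$. By Poincar\'e duality there is $\alpha\in H^n_c(X)$ with
$$\int_{\bar X}\alpha\cup\iota_*\gamma\neq0 .$$

Next we cover $Y$ by polynomial curves, using a standard limit argument (compare [14]). Let $x\in Y$ lie on no other component of $\{p=0\}$, and choose points $x_l\in U$ that tend to $x$. The orbits $t\mapsto t\cdot x_l$ are nonconstant polynomial curves of bounded degree in $\C^N\supset X$. Rescale $t$ in each of them so that the largest norm of a coefficient of a positive power of $t$ equals 1. A subsequence then converges to a nonconstant polynomial curve through $x$. The function $p$ vanishes on this curve, so the curve lies in $Y$.

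Consequently some irreducible family of nonconstant polynomial curves in $Y$ sweeps out a dense subset of $Y$. Passing to a suitable subvariety of the parameter space, we get a dominant morphism $c:S\times\C\to Y$ with $S$ smooth of dimension $n-2$. After shrinking $S$, some coordinate of $c_\tau$ has constant positive degree, so $c$ is a finite family.

Let $\bar S$ be a smooth projective completion of $S$. Resolve the rational map from $\bar S\times\PP^1$ to $\tilde Y$ defined by $c$. This gives a smooth projective variety $R$, a generically finite morphism $\rho:R\to\tilde Y$, and a morphism $\pi:R\to\bar S$. After shrinking $S$ again, $\pi^{-1}(S)=S\times\PP^1$. All holomorphic forms on $R$ come from $\bar S$, so $\rho^*\gamma=\pi^*\gamma'$ with $\gamma'\in H^{0,n-2}(\bar S)$. Put $\bar e=\pi_*(\iota\rho)^*\alpha\in H^{n-2}(\bar S)$. Then
$$\int_{\bar S}\bar e\cup\gamma'=\deg\rho\cdot\int_{\bar X}\alpha\cup\iota_*\gamma\neq0 .$$
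So $\bar e$ has a nonzero component of type $(n-2,0)$. Gysin images from proper subvarieties have no such component. By Deligne's theorem, $\bar e$ is therefore nonzero on every nonempty Zariski open subset of $\bar S$. Its restriction to $S$ is $e_c(\alpha)$. \QED

\noin {\bf 6. Main results.} \vs

{\bf Theorem 6.1} {\sl Let $X=X_{d,f}$ with $p_g(V)>0$, and let $n=\dim X$. Let $Z$ be an affine variety with $\dim Z=d$ and $\dim TZ\leq n$. Then $X$ contains uncountably many pairwise inequivalent closed subvarieties isomorphic to $Z$. If $n\geq2d+2$, then there is no $s$ such that the closed subvarieties isomorphic to $Z$ depend on at most $s$ parameters.} \vs

{\em Proof.} Assume that these subvarieties depend on at most $s$ parameters. We must get a contradiction when $s=0$, and also when $r=n-2d\geq2$.

Choose $u:Z\to\C^d$ as in Lemma 5.2, of degree $k>2s$, and let $u^{-1}(0)=\{q_1,\dots,q_k\}$. Take regular functions $g_i$ on $Z$ with $g_i(q_j)=\delta_{ij}$. For $\tau=(P_1,\dots,P_k)\in V^k$ put
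$$z_\tau(q)=\sum_i g_i(q)P_i\in\C^m .$$
The function $f(z_\tau(q))$ on the affine variety $V^k\times Z$ vanishes on $V^k\times u^{-1}(0)$. The ideal of this set is generated by $u_1,\dots,u_d$, because $u$ is \'etale over $0$. So $f(z_\tau(q))=u(q)\cdot v_\tau(q)$ for some morphism $v:V^k\times Z\to\C^d$. We obtain an adapted family for which the maps $P_i$ are the projections of $V^k$. By Lemma 5.1 we can replace it, over a nonempty Zariski open subset $S\subset V^k$, by an adapted family $c$ of closed embeddings with the same $P_i$.

Let $\omega$ be a nonzero element of $H^0(\bar V,\Omega^r)$. By Proposition 4.3, the class $e_c(\alpha_\omega)$ is represented by the logarithmic form $\Omega=\sum P_i^*\omega$. Take $S'\to S$ and $\sigma:S'\to B$ as in Proposition 3.2. The pullback of $\Omega$ to each fiber of $\sigma$ has zero cohomology class. By Remark 2.4 this pullback is the zero form.

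Choose a point of $S'$ such that $\omega$ is nonzero at all the corresponding points $P_i$. The tangent space of $S'$ at this point is $\bigoplus T_{P_i}V$. The tangent space of the fiber of $\sigma$ is a subspace of codimension at most $s$ on which $\Omega$ vanishes. For $s=0$ this is impossible, as $\Omega\neq0$. For $r\geq2$ it contradicts Lemma 5.3, as $k>2s$. \QED

Given $d\geq1$ and $n\geq2d+1$, put $m=n-2d+1$ and $f=z_1^{m+1}+\dots+z_m^{m+1}-1$. Then $p_g(V)=1$, and Theorem 6.1 gives the statement announced in the introduction. The case $Z=\C$ answers the question of Feller and van Santen. \vs

{\bf Corollary 6.2} {\sl For every $n\geq3$ the hypersurface $uv=z_1^n+\dots+z_{n-1}^n-1$ is a smooth flexible affine variety of dimension $n$ that contains uncountably many pairwise inequivalent lines.} \vs

{\bf Theorem 6.3} {\sl Let $X$ be a smooth flexible affine variety of dimension $n\geq3$, with a smooth projective completion $\bar X$. If the restriction map $H^{n-1,1}(\bar X)\to H^n(X)$ is nonzero, then $X$ contains uncountably many pairwise inequivalent lines.} \vs

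{\em Proof.} Take $c$ and $\alpha$ as in Lemma 5.5. By Lemma 5.4 and the homotopy invariance of $e_c$, we may assume that all the $c_\tau$ are closed embeddings. If there were only countably many classes of lines, then by Proposition 3.2 the class $e_c(\alpha)$ would vanish on some variety $S'$ \'etale over $S$. Over a nonempty Zariski open subset of $S$ the map $S'\to S$ is a finite covering, and hence it is injective on cohomology. So $e_c(\alpha)$ would vanish on this subset, contrary to Lemma 5.5. \QED

{\bf Theorem 6.4} {\sl Let $X=X_{1,f}$ with $p_g(V)\geq2$. Then $X$ contains uncountably many pairwise inequivalent lines whose classes in $CH_1(X)$ are zero. This applies to $uv=z_1^{n+1}+\dots+z_{n-1}^{n+1}-1$ for every $n\geq3$.} \vs

{\em Proof.} Let $k=\deg f$. Since $V$ is not a hyperplane, $k\geq2$. A general straight line in $\C^m$ meets $V$ at $k$ distinct points. Consider such straight lines together with an ordering $(P_1,\dots,P_k)$ of the intersection points. They form an \'etale cover of an open subset of the variety of straight lines. Let $S_0$ be a component of this cover. Then $\dim S_0=2m-2=2r$. The morphism $(P_1,P_2):S_0\to V\times V$ has finite fibers, so it is dominant.

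Put $z^0(t)=P_1+t(P_2-P_1)$. The curves
$$c^0(t)=\big(f(z^0(t)),\,1,\,z^0(t)\big)$$
form an adapted family over $S_0$, with the points $P_1,\dots,P_k$. They lie in the closed subvariety $\{v=1\}\cong\C^{n-1}$, and $H^n_c(\C^{n-1})=0$ because $n\neq2n-2$. So Proposition 4.3(i) gives
$$\sum_i P_i^*[\omega]=0\quad\mbox{in } H^r(S_0)\quad\mbox{for all }\omega\in H^0(\bar V,\Omega^r).\eqno(6.1)$$

Let $S$ be the product of $S_0$ with the variety of $k$-tuples of distinct numbers $t_1,\dots,t_k$. For $\tau\in S$ put $u_\tau(t)=\prod(t-t_i)$. Let $z_\tau(t)$ be the Lagrange polynomial with $z_\tau(t_i)=P_i$, and put $v_\tau=f(z_\tau)/u_\tau$. This is an adapted family. By Lemma 5.1, after shrinking $S$, we can replace it by an adapted family $c$ of closed embeddings with the same $t_i$ and $P_i$.

We check that these lines are rationally equivalent to zero. For $P\in V$ let $\ell_P$ be the line $\{u=0,\ z=P\}$. Let $C$ be the cycle of any curve $(u_\tau,v_\tau,z_\tau)$ from an adapted family, with $z_\tau$ nonconstant. The surface
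$$\Sigma=\{(t,u,v)\in\C^3\mid uv=f(z_\tau(t))\}$$
maps finitely to $X$ by $(t,u,v)\mapsto(u,v,z_\tau(t))$. The divisor of the function $u-u_\tau(t)$ on $\Sigma$ is the plane curve $u_\tau(t)(v-v_\tau(t))=0$. Its direct image in $X$ is $C+\sum\ell_{P_i}$. Hence
$$[C]=-\sum_i[\ell_{P_i}]\quad\mbox{in } CH_1(X).$$
Thus each of our lines has the same class as the corresponding curve $c^0$. That class is zero, since $c^0$ lies in $\{v=1\}$ and $CH_1(\C^{n-1})=0$.

Choose linearly independent forms $\omega,\omega'\in H^0(\bar V,\Omega^r)$. By (6.1) and Proposition 4.3, the class $h_c(\alpha_\omega,\alpha_{\omega'})$ is defined. Up to a nonzero constant factor it is represented by the logarithmic form
$$\Theta=\sum_{i\neq j}\dd\log(t_i-t_j)\wedge P_i^*\omega\wedge P_j^*\omega' .$$
The residue of $\Theta$ along $t_1=t_2$ is the pullback, under the dominant morphism $(P_1,P_2)$, of the form
$${\rm pr}_1^*\omega\wedge{\rm pr}_2^*\omega'+(-1)^r\,{\rm pr}_1^*\omega'\wedge{\rm pr}_2^*\omega$$
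on $V\times V$. This form is nonzero, because $\omega$ and $\omega'$ are linearly independent. Hence $\Theta\neq0$. By Remark 2.4, the class $h_c(\alpha_\omega,\alpha_{\omega'})$ remains nonzero on every variety $S'$ \'etale over $S$. So the pullback of $c$ to $S'$ is never trivial, and by Proposition 3.2 the lines $c_\tau(\C)$ fall into uncountably many classes.

For the last assertion, $p_g(V)=\binom{n}{n-1}=n\geq2$. \QED

\begin{center} {\bf Bibliography.} \end{center}

\noin [1] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, {\em Flexible varieties and automorphism groups}, Duke Math. J., {\bf 162}(2013), 767--823. \vs

\noin [2] A. Andreotti, T. Frankel, {\em The Lefschetz theorem on hyperplane sections}, Ann. of Math., {\bf 69}(1959), 713--717. \vs

\noin [3] I. Arzhantsev, K. Kuyumzhiyan, M. Zaidenberg, {\em Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity}, Sb. Math., {\bf 203}(2012), 923--949. \vs

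\noin [4] S. Bloch, V. Srinivas, {\em Remarks on correspondences and algebraic cycles}, Amer. J. Math., {\bf 105}(1983), 1235--1253. \vs

\noin [5] R. Bott, L. Tu, {\em Differential forms in algebraic topology}, Springer, 1982. \vs

\noin [6] P. C. Craighero, {\em A result on $m$-flats in $\mathbb{A}^n_k$}, Rend. Sem. Mat. Univ. Padova, {\bf 75}(1986), 39--46. \vs

\noin [7] P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES, {\bf 40}(1971), 5--57. \vs

\noin [8] P. Deligne, {\em Th\'eorie de Hodge III}, Publ. Math. IH\'ES, {\bf 44}(1974), 5--77. \vs

\noin [9] T. Fedorov, {\em Zero-cycles and inequivalent embeddings of smooth affine varieties into affine space}, arXiv:2612.48752. \vs

\noin [10] P. Feller, I. van Santen, {\em Uniqueness of embeddings of the affine line into algebraic groups}, J. Algebraic Geom., {\bf 28}(2019), 649--698; arXiv:1609.02113. \vs

\noin [11] Z. Jelonek, {\em The extension of regular and rational embeddings}, Math. Ann., {\bf 277}(1987), 113--120. \vs

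\noin [12] S. Kaliman, {\em Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. AMS, {\bf 113}(1991), 325--334. \vs

\noin [13] S. Kaliman, {\em Lines in affine toric varieties}, Israel J. Math., {\bf 250}(2022); arXiv:2102.07170. \vs

\noin [14] Z. Jelonek, {\em Testing sets for properness of polynomial mappings}, Math. Ann., {\bf 315}(1999), 1--35. \vs

\noin [15] S. Kaliman, M. Zaidenberg, {\em Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups, {\bf 4}(1999), 53--95. \vs

\noin [16] D. Mumford, {\em Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ., {\bf 9}(1969), 195--204. \vs

\noin [17] G. Segal, {\em Configuration-spaces and iterated loop-spaces}, Invent. Math., {\bf 21}(1973), 213--221. \vs

\noin [18] V. Srinivas, {\em On the embedding dimension of an affine variety}, Math. Ann., {\bf 289}(1991), 125--132. \vs

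\noin [19] N. Steenrod, {\em Cohomology invariants of mappings}, Ann. of Math., {\bf 50}(1949), 954--988. \vs

\noin [20] J. H. C. Whitehead, {\em An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. USA, {\bf 33}(1947), 117--123.

\end{document}
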